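\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\de}{\partial}
\newcommand{\til}{\widetilde}

\title{Differential Embedding Problems via Patching along a Slit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmayr, Harbater, Hartmann and Wibmer that differential embedding problems over one-variable complex function fields have proper solutions. We show that regluing a differential equation along a slit in the Riemann surface adjoins one prescribed matrix to its differential Galois group. Finitely many such steps turn a weak solution into a proper one. The argument needs no differential torsors, no reduction to split problems, and no prior solution of the inverse problem.
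\end{abstract}

\maketitle

%------------------------------------------------------------------
\section*{Introduction}
%------------------------------------------------------------------

The subject of this paper is the construction of Picard-Vessiot rings that contain a given one. Let $F$ be a differential field with constants $\C$. The data of a \emph{differential embedding problem} over $F$ are a surjection $\pi\colon G\to H$ of linear algebraic groups over $\C$ and a Picard-Vessiot ring $R/F$ whose differential Galois group is identified with $H$. A \emph{proper solution} is a Picard-Vessiot ring $S/F$ containing $R$ as a differential $F$-subalgebra, together with an identification of its differential Galois group with $G$ under which restriction to $R$ becomes $\pi$.

For $H=1$ this is the inverse problem, which Tretkoff and Tretkoff solved over $\C(x)$ by means of the Riemann-Hilbert problem (\cite{TT}). Embedding problems entered the subject with the work of Kovacic (\cite{Kov}). The general result over complex function fields is due to Bachmayr, Harbater, Hartmann and Wibmer (\cite[Theorem~3.7]{BHHW}), and our aim is to give a simpler proof of it (see Theorem~\ref{thm main}):

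\begin{thm*}
Let $F$ be a one-variable function field over $\C$ with a non-zero $\C$-linear derivation. Then each differential embedding problem over $F$ admits a proper solution.
\end{thm*}

The proof in \cite{BHHW} develops a theory of differential torsors, including their quotients, induction and patching. Split problems are solved by patching $R$ with a realization of the kernel, which comes from \cite{TT} and the Kovacic trick. The general case is then reduced to the split case. A second proof over $\C(x)$ is contained in \cite{BHHP}. It starts from torsor patching over Laurent series fields (\cite{BHHemb}), and ends with the same reduction. This line of work has since yielded other fields of constants and the freeness of the absolute differential Galois group (\cite{BHHWfree}, \cite{FW}), which we do not treat here. Recently, Bell and Wibmer showed that regular singular embedding problems over the rational function field have regular singular solutions, using the Riemann-Hilbert correspondence and a Gasch\"utz lemma (\cite{BW}). Their theorem does not cover rings $R$ with irregular singularities.

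Our proof works with block diagonal matrices $(Y,T)$ of meromorphic functions. The block $Y$ generates $R$ and is never changed, so compatibility with $R$ is automatic. We first choose $T$ so that the Galois group of $(Y,T)$ is contained in $G$. We then cut a slit in the Riemann surface and reglue the second block. This adjoins one prescribed element of $\ker\pi$ to the Galois group (Proposition~\ref{prop adjoin}), and after finitely many steps the group is $G$. Beyond the basic theory of Picard-Vessiot extensions and algebraic groups, we use two classical results: GAGA for vector bundles on a curve, and Springer's theorem on rational points of homogeneous spaces. Neither involves a derivation, and both are also used in \cite{BHHW}.

Several of the ideas come from earlier work. Patching fundamental matrices by factorization, and computing the resulting group by the Galois correspondence, is the method of \cite[Theorem~2.4]{BHH} for the inverse problem over Laurent series fields. Patching on a disc where $R$ becomes trivial, and obtaining a weak solution from Springer's theorem, are ideas of \cite{BHHW}; lifting an equation at the level of Lie algebras goes back to \cite{Kov}. The use of Zariski dense monodromy is from \cite{TT}, and enlarging a group by adding branch points is familiar from ordinary Galois theory (\cite{Har}, \cite{Pop}). Our contribution is the observation that matrix patching can be applied directly to one block of a weak solution, one group element at a time. This makes the torsor theory, the split case, the Riemann-Hilbert problem and the Kovacic trick unnecessary.

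\medskip

Section~\ref{sec matrices} fixes notation and proves two lemmas on Galois groups of matrices. Section~\ref{sec slit} carries out the patching. Section~\ref{sec ebp} constructs weak solutions and deduces the theorem.

%------------------------------------------------------------------
\section{Fundamental matrices}\label{sec matrices}
%------------------------------------------------------------------

In this section we recall the Picard-Vessiot theory that we need and describe the fields to which it will be applied. Linear algebraic groups over $\C$ are reduced, so we identify them, and morphisms between them, by their $\C$-points. Angle brackets denote the Zariski closed subgroup generated by the enclosed elements and subgroups. We write $(Y,T)$ for the block diagonal matrix with blocks $Y$ and $T$.

\subsection{Galois groups of matrices}

Let $K\subseteq L$ be differential fields, both with field of constants $\C$. We call $Z\in\GL_n(L)$ a \emph{fundamental matrix over $K$} if $\de(Z)Z^{-1}$ has entries in $K$. Then $K[Z,\det(Z)^{-1}]$ is a Picard-Vessiot ring over $K$, with fraction field $K(Z)$. Any other Picard-Vessiot ring for the same equation is isomorphic to it. The map $\sigma\mapsto Z^{-1}\sigma(Z)$ identifies its differential Galois group with a closed subgroup
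\[
\Gal(Z/K)\subseteq\GL_n(\C).
\]
By the Galois correspondence, a closed subgroup of $\Gal(Z/K)$ has fixed field $K$ in $K(Z)$ if and only if it is the whole group. For these facts, see \cite[Sections~1.3 and~1.4]{vdPS}.

We will use three immediate consequences.
\begin{itemize}
\item If $B\in\GL_n(K)$, then $BZ$ is fundamental over $K$ and $\Gal(BZ/K)=\Gal(Z/K)$.
\item If $K'$ is a differential field between $K$ and $L$, then restriction of automorphisms gives an inclusion $\Gal(Z/K')\subseteq\Gal(Z/K)$.
\item If $Z=(Y,T)$, then restriction to $K(Y)$ is the projection $\Gal(Z/K)\to\Gal(Y/K)$ to the first block. It is surjective, since its image is closed and has fixed field $K$.
\end{itemize}

\begin{lem}\label{lem generation}
Let $Z\in\GL_n(L)$ be fundamental over $K$, and let $K_1,K_2\subseteq L$ be differential subfields with $K_1\cap K_2=K$. Then
\[
\Gal(Z/K)=\langle \Gal(Z/K_1),\Gal(Z/K_2)\rangle .
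\]
\end{lem}

\begin{proof}
The right hand side is a closed subgroup of $\Gal(Z/K)$. If it fixes $f\in K(Z)$, then $f$ is an element of $K_j(Z)$ fixed by $\Gal(Z/K_j)$, for $j=1,2$. Thus $f\in K_1\cap K_2=K$, and the Galois correspondence applies.
\end{proof}

\begin{lem}\label{lem coset}
Let $C\subseteq\Gamma\subseteq\GL_n$ be closed subgroups, and let $Z\in\Gamma(L)$ be fundamental over $K$. Then $\Gal(Z/K)\subseteq C$ if and only if the point $ZC$ of the variety $\Gamma/C$ is $K$-rational.
\end{lem}

\begin{proof}
In an affine chart defined over $\C$, the point $ZC$ has coordinates in $K(Z)$. So it is $K$-rational if and only if the Galois group fixes it. An element $c\in\Gal(Z/K)\subseteq\Gamma$ sends it to $ZcC$, which equals $ZC$ exactly when $c\in C$.
\end{proof}

\subsection{Meromorphic functions}\label{subsec mero}

From now on, $F$ is the function field of a compact connected Riemann surface $\X$, and $\de$ is a non-zero $\C$-linear derivation of $F$. A \emph{domain} is a non-empty connected open subset $U\subseteq\X$ in the metric topology, and $\M(U)$ is its field of meromorphic functions. Thus $\M(\X)=F$.

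For any non-constant $x\in F$ we have $\de=\de(x)\,d/dx$, so $\de$ is a meromorphic vector field on $\X$. It makes each $\M(U)$ a differential field with constants $\C$, compatibly with restriction. Restricting a fundamental matrix over $F$ to a smaller domain does not change its Galois group.

Let $A\in F^{n\times n}$, and let $p\in\X$ be a point that is neither a pole of $A$ nor a zero or pole of $\de$. By Cauchy's existence theorem, $\de(Y)=AY$ has a holomorphic invertible solution on a disc around $p$, with any prescribed value $Y(p)\in\GL_n(\C)$.

%------------------------------------------------------------------
\section{Patching along a slit}\label{sec slit}
%------------------------------------------------------------------

In this section we show how to adjoin one matrix to a differential Galois group. Let $U_1\subset\X$ be a coordinate disc, with coordinate $z$ scaled so that $U_1=\{|z|<2\}$. Let $I\subset U_1$ be the real segment $-1\le z\le 1$, and put
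\begin{equation}\label{eq slit}
U_2=\X\smallsetminus I,\qquad U_0=U_1\cap U_2=U_1\smallsetminus I,\qquad F_j=\M(U_j)\quad(j=0,1,2).
\end{equation}
The sets $U_j$ are domains, and $U_1\cup U_2=\X$. Hence $F_1\cap F_2=F$ inside $F_0$.

\subsection{Factorization and the local equation}

We need to factor only holomorphic invertible matrices. This is the standard case of \cite[Lemma~3.4]{BHHW}.

\begin{lem}\label{lem factor}
Every holomorphic map $\Phi\colon U_0\to\GL_n(\C)$ has the form $\Phi=B_1^{-1}B_2$ with $B_j\in\GL_n(F_j)$.
\end{lem}

\begin{proof}
Glue the trivial bundles of rank $n$ on $U_1$ and $U_2$ by $\Phi$. Every holomorphic vector bundle on $\X$ is algebraic (\cite{GAGA}), so this bundle has $n$ meromorphic sections that are generically independent. In the two trivializations they form matrices $P_j\in\GL_n(F_j)$ with $P_1=\Phi P_2$. Take $B_j=P_j^{-1}$.
\end{proof}

The next lemma is the case of Euler equations in Schlesinger's density theorem. We include a direct proof.

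\begin{lem}\label{lem euler}
For every $g\in\GL_n(\C)$ there is a holomorphic map $W\colon U_0\to\GL_n(\C)$ that is fundamental over $F_1$ and satisfies $\Gal(W/F_1)=\langle g\rangle$.
\end{lem}

\begin{proof}
The function $u=(z-1)/(z+1)\in F_1$ maps $U_0$ into $\C\smallsetminus(-\infty,0]$, so it has a holomorphic logarithm on $U_0$. Choose $M\in\C^{n\times n}$ with $\exp(2\pi iM)=g$, and set
\[
W=\exp(M\log u).
\]
Then $\de(W)W^{-1}=M\de(u)/u$ has entries in $F_1$. Analytic continuation along a small positive loop around $z=1$ fixes $F_1$ and sends $W$ to $Wg$. Since it preserves algebraic relations and commutes with $\de$, we obtain $g\in\Gal(W/F_1)$. Thus $C:=\langle g\rangle$ is contained in $\Gal(W/F_1)$.

For the other inclusion, recall Chevalley's construction of quotients (\cite[Sections~11.2 and~12]{Hum}). There are a representation $\rho\colon\GL_n\to\GL(V)$ and a point $[v]\in\mathbb{P}(V)$ with stabilizer $C$, and $\GL_n/C$ is the orbit of $[v]$. Write $\rho(g)v=e^{2\pi i\mu}v$ with $\mu\in\C$. The entire function
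\[
s\longmapsto e^{-\mu s}\rho(\exp(sM))v=e^{-\mu s}\exp(s\,d\rho(M))v
\]
has period $2\pi i$, so it equals $P(e^s)$ for a holomorphic map $P\colon\C^\times\to V$. It is also $O(e^{c|s|})$ for some $c>0$. Taking $|\operatorname{Im}s|\le\pi$, we see that $P$ has at most polynomial growth at $0$ and $\infty$. Hence $P$ is a Laurent polynomial. The point $WC=[\rho(W)v]=[P(u)]$ is therefore $F_1$-rational, and Lemma~\ref{lem coset} gives $\Gal(W/F_1)\subseteq C$.
\end{proof}

\subsection{Adjoining an element to the Galois group}

\begin{prop}\label{prop adjoin}
Let $U$ be a domain, let $Y\in\GL_m(\M(U))$ and $T\in\GL_n(\M(U))$ be fundamental over $F$, and let $g\in\GL_n(\C)$. Then there are a domain $U_0\subseteq U$ and a fundamental matrix $\til T\in\GL_n(\M(U_0))$ over $F$ such that
\[
\Gal\bigl((Y,\til T)/F\bigr)=\bigl\langle\, \Gal\bigl((Y,T)/F\bigr),\ (1,g)\,\bigr\rangle .
\]
\end{prop}

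\begin{proof}
Choose a coordinate disc $U_1\subseteq U$ on which $T$ is holomorphic and invertible, and use the notation~\eqref{eq slit}. Let $W$ be given by Lemma~\ref{lem euler}. By Lemma~\ref{lem factor}, $WT^{-1}=B_1^{-1}B_2$ with $B_j\in\GL_n(F_j)$. Define
\[
\til T=B_1W=B_2T.
\]
The first expression shows that $\til T$ is fundamental over $F_1$, and the second that it is fundamental over $F_2$. So it is fundamental over $F_1\cap F_2=F$.

Put $Z=(Y,T)$ and $\til Z=(Y,\til T)$. The entries of $Z$ lie in $F_1$, so $\Gal(Z/F_1)=1$, and Lemma~\ref{lem generation} gives $\Gal(Z/F_2)=\Gal(Z/F)$. Now
\[
\til Z=(Y,B_1)\cdot(1,W)=(1,B_2)\cdot Z,
\]
where $(Y,B_1)$ has entries in $F_1$ and $(1,B_2)$ has entries in $F_2$. Therefore
\[
\Gal(\til Z/F_1)=\langle(1,g)\rangle\qquad\text{and}\qquad\Gal(\til Z/F_2)=\Gal(Z/F_2)=\Gal(Z/F).
\]
Applying Lemma~\ref{lem generation} to $\til Z$ finishes the proof.
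\end{proof}

%------------------------------------------------------------------
\section{Solving differential embedding problems}\label{sec ebp}
%------------------------------------------------------------------

To apply Proposition~\ref{prop adjoin}, we need a matrix $(Y,T)$ to start from, whose Galois group lies in $G$. We call such a matrix a \emph{weak solution}.

\subsection{Weak solutions}

By Tsen's theorem, $F$ is a field of dimension at most one (\cite[II.3.3]{Serre}). Over a perfect field of dimension at most one, Springer's theorem says that every homogeneous space of an algebraic group receives an equivariant morphism from a principal homogeneous space (\cite[III.2.4, Theorem~3]{Serre}). For $\GL_n$ the latter is trivial, by Hilbert's Theorem~90. Thus:
\begin{itemize}
\item[$(*)$] \emph{If $\GL_{n,F}$ acts on a non-empty smooth $F$-variety, transitively on its $\bar F$-points, then the variety has an $F$-point.}
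\end{itemize}

The following proposition takes the place of \cite[Proposition~1.8(b)]{BHHW} and the first part of the proof of \cite[Proposition~3.6]{BHHW}.

\begin{prop}\label{prop weak}
Let $U$ be a domain, let $Y\in\GL_m(\M(U))$ be fundamental over $F$, and put $H=\Gal(Y/F)$. Let $G\subseteq\GL_m\times\GL_n$ be a closed subgroup whose image in $\GL_m$ is $H$. Then, after shrinking $U$, there is a fundamental matrix $T\in\GL_n(\M(U))$ over $F$ with $\Gal((Y,T)/F)\subseteq G$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem coset}, we must make the coset $(Y,T)G$ rational over $F$. We choose first the coset, then a differential equation, and finally $T$.

\smallskip

\textit{First step: the coset.} Consider the morphism
\[
\phi\colon Q=(\GL_m\times\GL_n)/G\longrightarrow\GL_m/H,\qquad (y,t)G\longmapsto yH.
\]
It is surjective and smooth, being an equivariant map of homogeneous spaces in characteristic zero. Since $G$ maps onto $H$, its geometric fibers are the orbits of $1\times\GL_n$. By Lemma~\ref{lem coset}, $\eta=YH$ is an $F$-point of $\GL_m/H$. By $(*)$, the fiber $Q_\eta$ has an $F$-point $\xi$.

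\smallskip

\textit{Second step: the equation.} View $\xi$ as a rational map from $\X$ to $Q$. Its derivative $\de\xi$ along the vector field $\de$ lies in the $F$-vector space $T_\xi Q_F$. We denote the infinitesimal action of a Lie algebra on a homogeneous space by a dot. Put $A=\de(Y)Y^{-1}\in F^{m\times m}$. Differentiating $\eta=YH$ gives $\de\eta=A\cdot\eta$, and hence
\[
\de\xi-(A,0)\cdot\xi\ \in\ \ker(d\phi_\xi)=T_\xi Q_\eta .
\]
The orbit map $\GL_{n,F}\to Q_\eta$ at $\xi$ is smooth, for the same reason as $\phi$. So its differential $F^{n\times n}\to T_\xi Q_\eta$, $B\mapsto(0,B)\cdot\xi$, is surjective. Thus there is a matrix $B\in F^{n\times n}$ with
\begin{equation}\label{eq xi}
\de\xi=(A,B)\cdot\xi .
\end{equation}

\smallskip

\textit{Third step: the solution.} Choose $p\in U$ at which $Y$, $Y^{-1}$, $B$ and $\xi$ are holomorphic and $\de$ has no zero or pole. Since $\phi(\xi(p))=Y(p)H$, we have $\xi(p)=(Y(p),t)G$ for some $t\in\GL_n(\C)$. Shrink $U$ to a small disc around $p$, and solve $\de(T)=BT$ there with $T(p)=t$. The holomorphic maps $(Y,T)G$ and $\xi$ from $U$ to $Q$ both satisfy the differential equation~\eqref{eq xi}, and they agree at $p$. By uniqueness of solutions they are equal. So $(Y,T)G=\xi$ is $F$-rational.
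\end{proof}

\subsection{Proper solutions}

We recall one well-known fact about groups (\cite{TT}; see also \cite[Lemma~5.13]{vdPS}).

\begin{lem}\label{lem fg}
Every linear algebraic group $N$ over $\C$ has a finitely generated Zariski dense subgroup.
\end{lem}

\begin{proof}
Take one element from each component of $N$, along with $\exp(v)$ and $\exp(\sqrt2\,v)$ for each $v$ in a basis of $\Lie(N)$. Since $\mathbb{Z}+\sqrt2\,\mathbb{Z}$ is dense in $\mathbb{R}$, the closed subgroup that these elements generate contains each $\exp(\mathbb{R}v)$. So it has Lie algebra $\Lie(N)$. As it meets every component, it equals $N$.
\end{proof}

\begin{thm}\label{thm main}
Let $F$ be a one-variable function field over $\C$ with a non-zero $\C$-linear derivation. Then each differential embedding problem over $F$ admits a proper solution.
\end{thm}

\begin{proof}
Let the problem be given by $\pi\colon G\to H$ and $R/F$. By Section~\ref{subsec mero} and the uniqueness of Picard-Vessiot rings, we may assume that $R=F[Y,\det(Y)^{-1}]$ for a fundamental matrix $Y\in\GL_m(\M(U))$ on some domain $U$. The given action of $H$ on $R$ identifies $H$ with $\Gal(Y/F)$. Choose a faithful representation $\iota\colon G\to\GL_n$, and regard $G$ as a closed subgroup of $\GL_m\times\GL_n$ via $(\pi,\iota)$. Then $\pi$ is the first projection. By Lemma~\ref{lem fg}, we can write
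\[
\ker\pi=\langle(1,g_1),\dots,(1,g_r)\rangle .
\]

Proposition~\ref{prop weak} provides a fundamental matrix $T$ over $F$ with $J:=\Gal((Y,T)/F)\subseteq G$. Apply Proposition~\ref{prop adjoin} successively with $g_1,\dots,g_r$. On a smaller domain, this yields a fundamental matrix $Z=(Y,\til T)$ over $F$ with
\[
\Gal(Z/F)=\langle J,\ker\pi\rangle=G,
\]
where the last equality holds because $J$ projects onto $\Gal(Y/F)=H$. The Picard-Vessiot ring $S=F[Z,\det(Z)^{-1}]$ thus has differential Galois group $G$. It contains $R$, and restriction to $R$ is the projection to the first block, which is $\pi$. So $S$ is a proper solution.
\end{proof}

\begin{rem}
Springer's theorem is needed only for non-split problems. If $\pi$ has a section, one may apply Proposition~\ref{prop weak} to the image of that section in place of $G$. Then $Q_\eta$ is a principal homogeneous space under $\GL_{n,F}$, and Hilbert's Theorem~90 supplies $\xi$.
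\end{rem}

\begin{ex}
Let $F=\C(x)$ with $\de=d/dx$, and let $Y=e^x$, so that $H=\mathbb{G}_m$. Let $G=\{(a,b)\in\mathbb{G}_m^2\mid a^2=b^4\}$, mapping to $H$ by the first projection. This problem is not split, and its kernel is generated by $(1,i)$. The choice $T=e^{x/2}$ gives a weak solution, whose group $\{a=b^2\}$ has index two in $G$. In Proposition~\ref{prop adjoin}, take $z=x$, $g=i$ and $W=u^{1/4}$. Then $W$ is holomorphic on $U_2$, so we may take $B_1=T$ and $B_2=W$. The resulting proper solution is generated by the functions
\[
e^x\qquad\text{and}\qquad \Bigl(\frac{x-1}{x+1}\Bigr)^{1/4}e^{x/2}
\]
and their inverses.
\end{ex}

\begin{thebibliography}{BHHW21}

\bibitem[BHH16]{BHH}
A.~Bachmayr, D.~Harbater and J.~Hartmann, \emph{Differential Galois groups over Laurent series fields}, Proc. London Math. Soc. (3) \textbf{112} (2016), 455--476. arXiv:1501.06884.

\bibitem[BHH17]{BHHemb}
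A.~Bachmayr, D.~Harbater and J.~Hartmann, \emph{Differential embedding problems over Laurent series fields}, arXiv:1710.02502.

\bibitem[BHHP17]{BHHP}
A.~Bachmayr, D.~Harbater, J.~Hartmann and F.~Pop, \emph{Large fields in differential Galois theory}, arXiv:1710.03183.

\bibitem[BHHW18]{BHHW}
A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer, \emph{Differential embedding problems over complex function fields}, Doc. Math. \textbf{23} (2018), 241--291. arXiv:1610.09336.

\bibitem[BHHW21]{BHHWfree}
A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer, \emph{The differential Galois group of the rational function field}, Adv. Math. \textbf{381} (2021). arXiv:2004.05906.

\bibitem[BW26]{BW}
J.~Bell and M.~Wibmer, \emph{A Gasch\"utz Lemma for linear algebraic groups with applications to the Riemann-Hilbert correspondence}, arXiv:2610.38919.

\bibitem[FW22]{FW}
R.~Feng and M.~Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, arXiv:2209.01581.

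\bibitem[Har95]{Har}
D.~Harbater, \emph{Fundamental groups and embedding problems in characteristic $p$}, in: Recent developments in the inverse Galois problem, Contemp. Math. \textbf{186}, Amer. Math. Soc., 1995, 353--369.

\bibitem[Hum75]{Hum}
J.~E.~Humphreys, \emph{Linear Algebraic Groups}, Graduate Texts in Mathematics \textbf{21}, Springer, 1975.

\bibitem[Kov69]{Kov}
J.~Kovacic, \emph{The inverse problem in the Galois theory of differential fields}, Ann. of Math. (2) \textbf{89} (1969), 583--608.

\bibitem[Pop95]{Pop}
F.~Pop, \emph{\'Etale Galois covers of affine smooth curves}, Invent. Math. \textbf{120} (1995), 555--578.

\bibitem[Ser56]{GAGA}
J.-P.~Serre, \emph{G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique}, Ann. Inst. Fourier \textbf{6} (1956), 1--42.

\bibitem[Ser97]{Serre}
J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem[TT79]{TT}
C.~Tretkoff and M.~Tretkoff, \emph{Solution of the inverse problem of differential Galois theory in the classical case}, Amer. J. Math. \textbf{101} (1979), 1327--1332.

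\bibitem[vdPS03]{vdPS}
M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Linear Differential Equations}, Grundlehren der mathematischen Wissenschaften \textbf{328}, Springer, 2003.

\end{thebibliography}

\end{document}
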